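\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Mutually unbiased bases and the Wehrl conjecture]{Mutually unbiased bases of stabilizer states and the Wehrl conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Wehrl entropy associated with $k$ mutually unbiased bases in dimension $d$ is the mean Shannon entropy of the $k$ measurements. It equals $(1-1/k)\log d$ on the basis vectors, but for familiar choices of the bases it drops to $\frac12\log d$ on other states. Whether a fixed number of mutually unbiased bases can do substantially better is a long-standing question on entropic uncertainty relations. For every $k$, and in arbitrarily large dimension, we construct $k$ mutually unbiased bases of stabilizer states whose Wehrl entropy is always at least $(1-1/k)\log d-C_k$. For $k=3$ we obtain the full analog of the Wehrl conjecture: the minimum is exactly $\frac23\log d$, and the $3d$ basis states are the only minimizers. For $k\geq4$ no choice of bases allows one to remove the additive constant.
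\end{abstract}

\subjclass[2020]{81P45, 81S07, 94A17, 43A25}
\keywords{Wehrl entropy, stabilizer states, mutually unbiased bases, entropic uncertainty relations}
\maketitle

\section{Introduction and discussion of the main results}

Let $A$ be a finite Abelian group of order $d\geq 2$, with the counting measure. Given an orthonormal basis $\cB$ of $L^2(A)$ and a density operator $\rho$, let $H(\cB,\rho)$ be the Shannon entropy of the probabilities $\langle e,\rho e\rangle$, $e\in\cB$. The union of $k$ orthonormal bases $\cB_1,\dots,\cB_k$, each vector having weight $1/k$, resolves the identity and can be viewed as a system of coherent states. Its Husimi function is $e\mapsto\langle e,\rho e\rangle$, and its \emph{Wehrl entropy} is
\[
\cE(\rho)=\frac1k\sum_{j=1}^k H(\cB_j,\rho).
\]
On a basis vector, $\cE\leq(1-1/k)\log d$. Equality holds on all the basis vectors exactly when the bases are \emph{mutually unbiased}, that is, $|\langle e,e'\rangle|^2=1/d$ for $e,e'$ in different bases. The strongest uncertainty relation that $k$ bases could satisfy is therefore
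\begin{equation}\label{eq:wehrl}
\cE(\rho)\geq\Big(1-\frac1k\Big)\log d\qquad\text{for every }\rho.
\end{equation}
It forces the bases to be mutually unbiased. It then says that the coherent states minimize $\cE$, as in Wehrl's conjecture \cite{Wehrl} for Glauber states, proved by Lieb \cite{Lieb}.

\begin{example}
For $k=1$, let $\cB_1$ be the Weyl--Heisenberg orbit of a stabilizer state $\phi$, taken modulo phases. Then $\cE$ is the Wehrl entropy with reference state $\phi$ studied by Nicola \cite{Nicola}, who showed that only stabilizer reference states allow the value $0$. For $k=2$, the Maassen--Uffink inequality \cite{MU} gives \eqref{eq:wehrl} for every unbiased pair.
\end{example}

Nicola proposed to investigate the optimizers of other entropic inequalities of quantum information theory by means of his description of stabilizer states. Here we consider \eqref{eq:wehrl} for $k\geq3$.

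\subsection{Mutually unbiased bases}
Applying the Maassen--Uffink inequality to pairs gives $\cE\geq\frac12\log d$ for any $k\geq2$ mutually unbiased bases. For a complete set of $d+1$ bases one has $\cE\geq\log\frac{d+1}2$ \cite{Sanchez}. The case of a few bases became important with the discovery of information locking \cite{DHLST}, and the results for the standard constructions are negative. Ballester and Wehner \cite{BW} found up to $\sqrt d+1$ mutually unbiased bases with $\min\cE=\frac12\log d$. Ambainis \cite{Ambainis} proved that any three of the standard bases in prime dimension have $\min\cE=(\frac12+o(1))\log d$. See the surveys \cite{WW,CBTW} for the problem of finding strong relations for more than two measurements.

More is known if unbiasedness is abandoned. After \cite{HLSW,FHS}, Adamczak, Lata{\l}a, Pucha{\l}a and \.Zyczkowski \cite{ALPZ} showed that independent Haar-random bases satisfy \eqref{eq:wehrl} up to a universal additive constant. Such bases are not unbiased, so they cannot satisfy \eqref{eq:wehrl} itself. To our knowledge, no fixed number of mutually unbiased bases was known to give even $(\frac12+\epsilon)\log d$ as $d\to\infty$. Our first result reaches the optimal coefficient.

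\begin{theorem}\label{thm:k}
Let $k\geq3$ and $n\geq600k$. There are constants $C,q_0$, depending only on $k$ and $n$, with the following property. For every prime power $q\geq q_0$, the space $L^2(\F_q^n)$, of dimension $d=q^n$, has $k$ mutually unbiased bases of stabilizer states such that
\begin{equation}\label{eq:k}
\cE(\rho)\geq\Big(1-\frac1k\Big)\log d-C\qquad\text{for every }\rho.
\end{equation}
The same conclusion holds in $L^2(\mathbb Z_2^N)$ for all sufficiently large $N$, with $d=2^N$ and $C$ depending only on $k$.
\end{theorem}

\subsection{The Wehrl conjecture}
For three bases we can remove the constant and identify the minimizers.

\begin{theorem}\label{thm:3}
Let $n\geq1800$. For every sufficiently large prime $q$, the space $L^2(\F_q^n)$, of dimension $d=q^n$, has three mutually unbiased bases of stabilizer states such that
\[
H(\cB_1,\rho)+H(\cB_2,\rho)+H(\cB_3,\rho)\geq2\log d\qquad\text{for every }\rho.
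\]
Equality holds if and only if $\rho=|e\rangle\langle e|$ with $e\in\cB_1\cup\cB_2\cup\cB_3$.
\end{theorem}

This inequality is known for the three Pauli bases of one qubit \cite{Sanchez}, and there is numerical evidence for certain triples in dimension five \cite{Serino}. We know of no earlier example in large dimension, whether or not made of stabilizer states. The following elementary fact shows that one cannot go beyond three bases.

\begin{proposition}\label{pro:4}
If $k\geq4$, then \eqref{eq:wehrl} fails for all orthonormal bases $\cB_1,\dots,\cB_k$, in every dimension $d\geq2$.
\end{proposition}

Our bases describe adaptive measurements. The $n$ qudits are measured one after another, each in a stabilizer basis selected by a random function of the previous outcomes. Product bases of this shape have been used to construct mutually unbiased bases, see \cite{MPW}. Our point is that the earlier outcomes serve as a random seed for the later measurements. We prove this by Maurey's empirical method, used scale by scale as in work on the restricted isometry property \cite{RV,Bourgain,HR}. It follows that a state of nearly minimal entropy is close to a combination of boundedly many basis vectors. Theorem \ref{thm:3} then reduces to an entropy inequality for sums of Gauss phases.

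The construction is probabilistic and needs large dimension, and the bases are not Weyl--Heisenberg orbits. Unlike the constant in \cite{ALPZ}, the one in \eqref{eq:k} depends on $k$.

\section{Tools from harmonic analysis and probability}

\subsection{Notation}
Logarithms are natural, $\log_+=\max(\log,0)$, and inner products are linear in the second argument. We put
\[
\Phi(z)=|z|^2\log|z|^2\quad(z\in\C),\qquad h(t)=-t\log t-(1-t)\log(1-t).
\]
The integers $k,n$ are fixed and $q$ is large. The letter $C$ denotes constants depending only on $k,n$. The symbol $o(1)$ refers to $q\to\infty$, uniformly in the states considered, and \emph{with high probability} means with probability $1-o(1)$.

Besides Hoeffding's inequality, we use the following bound. If $X$ is a sum of independent random variables with values in $[0,B]$, then
\begin{equation}\label{eq:chernoff}
\mathbb P(X\geq2\E X+s)\leq e^{-s/B}.
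\end{equation}
Indeed, $e^t\leq1+2t$ on $[0,1]$, so $\E e^{X/B}\leq e^{2\E X/B}$.

\subsection{Bases of characters of second degree}
Fix a nontrivial additive character $\chi$ of $\F_q$. For $\lambda\in\F_q$ choose a unimodular function $g_\lambda$ on $\F_q$ with
\[
g_\lambda(u+v)=g_\lambda(u)g_\lambda(v)\chi(\lambda uv).
\]
Such \emph{characters of second degree} exist for every $q$ \cite[Section 2]{Nicola}. For odd $q$ we take $g_\lambda(u)=\chi(\lambda u^2/2)$. For each $\lambda$, the functions
\[
e_{\lambda,x}(u)=q^{-1/2}g_\lambda(u)\chi(xu),\qquad x\in\F_q,
\]
form an orthonormal basis. These are the bases of \cite{WF}. Expanding the square gives $|\langle e_{\mu,y},e_{\lambda,x}\rangle|^2=1/q$ for $\lambda\neq\mu$. Tensor products of such functions are multiples of characters of second degree, hence stabilizer states \cite[Theorem 1.4]{Nicola}.

Traceless operators that are diagonal in two different bases are orthogonal for the Hilbert--Schmidt product. Bessel's inequality for $|v\rangle\langle v|$ therefore gives
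\begin{equation}\label{eq:design}
\sum_{\lambda,x}|\langle e_{\lambda,x},v\rangle|^4\leq2\|v\|^4.
\end{equation}

We fix disjoint sets $\Lambda_1,\dots,\Lambda_k\subset\F_q$, each of size at least $q/(2k)$. If $q$ is prime we take them to be intervals.

\subsection{An entropy inequality for unimodular systems}
The next three lemmas are needed only for Theorem \ref{thm:3}. Set $\gamma=400/801$. What matters is that $\gamma<1/2$.

\begin{definition}\label{def:good}
A nonzero integer vector $(\nu_a)$ with $\sum\nu_a=0$ is \emph{short} if it has at most three nonzero entries, or if $\sum|\nu_a|\leq4$. A finite system $(\zeta_a)$ of unimodular random variables is \emph{generic} if $\E\prod_a\zeta_a^{\nu_a}=0$ for every short $\nu$. It is \emph{good} if it is orthonormal and, for all $c_a\in\C$,
\begin{equation}\label{eq:good}
\E\,\Phi\Big(\sum_ac_a\zeta_a\Big)\leq m\log m+\gamma\sum_ap_a\log\frac m{p_a},\qquad p_a=|c_a|^2,\quad m=\sum_ap_a.
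\end{equation}
\end{definition}

By homogeneity, it is enough to check \eqref{eq:good} for $m=1$. If $\zeta$ is uniform on the unit circle and $0\leq t\leq1/2$, the Fourier series of the logarithm gives
\begin{equation}\label{eq:two}
\E\,\Phi(\sqrt{1-t}+\sqrt t\,\zeta)=\beta(t):=\log(1-t)+2t.
\end{equation}

\begin{lemma}\label{lem:generic}
Every generic system is good.
\end{lemma}

\begin{proof}
Orthonormality is clear. Let $f=\sum c_a\zeta_a$ with $m=1$ and $p_1\geq p_2\geq\cdots$, where missing terms are zero. Put $E=\E\Phi(f)$, $H=-\sum p_a\log p_a$ and $s=\sum p_a^2$. Genericity gives $\E|f|^4=2-s$, so Jensen's inequality yields
\begin{equation}\label{eq:L4}
E\leq\log(2-s)\leq2(1-p_1).
\end{equation}
It thus suffices to prove
\begin{equation}\label{eq:goal}
H-2E\geq(1-p_1)/200.
\end{equation}
Let $t_0=0.095$, so that $\log(1/t_0)>2.3538$. If $p_1<t_0$, then $H>2.35$ and $E\leq\log2$, which gives \eqref{eq:goal}. Assume $p_1\geq t_0$, and put $w=p_3+p_5+\cdots$ and $w'=p_2+p_4+\cdots$. Then $w\leq w'\leq1/2$.

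\emph{Case $w\geq t_0$.} Let $\theta(p)=-p\log p+\frac43p^2$. Bounding $\log(2-s)$ by its tangent at $s=1/2$, we get
\[
H-2E\geq\sum_a\theta(p_a)-2\log\tfrac32-\tfrac23>\sum_a\theta(p_a)-1.4777.
\]
The function $\theta$ is subadditive on $[0,1/2]$, because
\[
\theta(pt)+\theta(p(1-t))-\theta(p)=ph(t)-\tfrac83p^2t(1-t)
\]
and $h(t)\geq2t(1-t)$. Hence $\sum\theta(p_a)\geq\theta(p_1)+\theta(w)+\theta(w')$.

The tangent to $\theta$ at $7/12$ is $\ell(p)=\frac7{54}+(\frac59+\log\frac{12}7)p$. Now $\theta$ is concave on $[0,3/8]$ and convex on $[3/8,1]$, and $\theta(t_0)>0.235>\ell(t_0)$. Thus $\theta\geq\ell$ on $[t_0,1]$, and
\[
\sum_a\theta(p_a)\geq\tfrac7{18}+\tfrac59+\log\tfrac{12}7>1.4834.
\]
This proves \eqref{eq:goal}.

\emph{Case $w<t_0$.} Write $f=g+R$ with $g=c_1\zeta_1+c_2\zeta_2$. Put $\eta=\E|R|^2\leq2w<0.19$ and $t=p_2/(1-\eta)\leq1/2$. The function $\Psi(z)=\Phi(z)-|z|^4/4$ is $C^1$. At a point with $u=|z|^2>0$, the eigenvalues of half its Hessian are
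\[
\log u+1-u/2\quad\text{and}\quad\log u+3-3u/2,
\]
both at most $2-\log\frac32$. Consequently
\[
\Psi(f)\leq\Psi(g)+2\operatorname{Re}\big[(\log|g|^2+1-|g|^2/2)\,\overline g R\big]+(2-\log\tfrac32)|R|^2.
\]
The coefficient of $R$ in the bracket is $\overline{\zeta_1}$ times a continuous function of $\zeta_2\overline{\zeta_1}$. Approximating this function by trigonometric polynomials, we see from genericity that the bracket has mean zero. Genericity also shows that $\zeta_2\overline{\zeta_1}$ is uniform on the circle and that $\E|f|^4-\E|g|^4\leq4\eta-2\eta^2$. Using \eqref{eq:two}, and $p_a<t_0$ for $a\geq3$, we obtain
\begin{align*}
E&\leq(1-\eta)\big(\beta(t)+\log(1-\eta)\big)+(3-\log\tfrac32)\eta-\eta^2/2,\\
H&\geq(1-\eta)\big(h(t)-\log(1-\eta)\big)+2.3538\,\eta.
\end{align*}
Since $-(1-\eta)\log(1-\eta)\geq\eta-\eta^2/2-\eta^3/2$, it follows that
\[
H-2E\geq(1-\eta)\big(h(t)-2\beta(t)\big)+\eta\big(0.164-\tfrac12\eta-\tfrac32\eta^2\big).
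\]
The last term is at least $0.01\,\eta$. Finally, $-\log(1-t)\geq t+t^2/2+t^3/3$ gives
\[
h(t)-2\beta(t)\geq t\Big(\log\frac1t-1+\frac t2+\frac{t^2}2-\frac{t^3}3\Big)\geq t\Big(\log2-\frac23\Big)\geq0.02\,t,
\]
because the first expression in parentheses decreases on $(0,1/2]$. As $1-p_1=(1-\eta)t+\eta$, this proves \eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $(\xi_b)$ be a good system on a probability space $\Omega$. For each $b$, let $(\zeta_{b,a})_a$ be a good system on $\Omega'$. Then $(\xi_b\zeta_{b,a})_{b,a}$ is good on $\Omega\times\Omega'$.
\end{lemma}

\begin{proof}
The system is orthonormal. Let $f=\sum c_{b,a}\xi_b\zeta_{b,a}$ have norm one. Put $p_{b,a}=|c_{b,a}|^2$, $p_b=\sum_ap_{b,a}$, $u_b=|\sum_ac_{b,a}\zeta_{b,a}|^2$ and $u=\sum_bu_b$. By \eqref{eq:good} on $\Omega$,
\[
\E_\Omega\Phi(f)\leq\sum_bu_b\log u_b+(1+\gamma)\sum_bu_b\log(u/u_b).
\]
By \eqref{eq:good} on $\Omega'$, we have $\E u_b\log u_b\leq p_b\log p_b+\gamma\sum_ap_{b,a}\log(p_b/p_{b,a})$. By Jensen's inequality, $\E u_b\log(u/u_b)\leq-p_b\log p_b$. Adding these bounds gives $\E\Phi(f)\leq-\gamma\sum p_{b,a}\log p_{b,a}$.
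\end{proof}

We will apply these lemmas to the unimodular numbers
\[
Z_{\lambda,x}(\mu,y)=\sqrt q\,\langle e_{\mu,y},e_{\lambda,x}\rangle,\qquad\lambda\neq\mu.
\]

\begin{lemma}\label{lem:gauss}
Fix a short vector $\nu$ and let $q\to\infty$ through primes. For distinct pairs $(\lambda_a,x_a)$ with $\lambda_a\notin\Lambda_j$, the mean of $\prod_aZ_{\lambda_a,x_a}(\mu,y)^{\nu_a}$ over $(\mu,y)\in\Lambda_j\times\F_q$ is $o(1)$, uniformly in the pairs. If $\nu$ has two nonzero entries, the same holds for the mean over $y$ alone, uniformly in $\mu\in\Lambda_j$.
\end{lemma}

\begin{proof}
Discard the indices with $\nu_a=0$. At most four remain, and for large $q$ the $\nu_a$ are nonzero in $\F_q$. Completing the square gives
\[
Z_{\lambda,x}(\mu,y)=G(\lambda-\mu)\,\chi\Big(\frac{(x-y)^2}{2(\mu-\lambda)}\Big),\qquad|G|=1.
\]
Up to the factors $G$, the product is therefore $\chi(Q_\mu(y))$, where
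\[
Q_\mu(y)=\sum_\lambda\frac{s_0(\lambda)y^2-2s_1(\lambda)y+s_2(\lambda)}{2(\mu-\lambda)},\qquad s_l(\lambda)=\sum_{a:\lambda_a=\lambda}\nu_ax_a^l.
\]
Whenever $Q_\mu$ is nonconstant, the mean over $y$ has modulus at most $q^{-1/2}$. With two indices this happens for every $\mu$. In general it happens for all but at most three $\mu$, unless $s_0$ and $s_1$ vanish identically.

In the remaining case, each $\lambda$ that occurs must occur at least three times. So there is only one such $\lambda$, and the factors $G$ cancel. Moreover $s_2(\lambda)\neq0$. For three indices this follows from the Vandermonde determinant. For four indices the exponents are $1,1,-1,-1$, and an unordered pair is determined by its sum and its sum of squares. We are left with the mean of $\chi(s_2(\lambda)/(2(\mu-\lambda)))$ over the interval $\Lambda_j$. Weil's bound for Kloosterman sums and completion give $\sum_{u\in I,\,u\neq0}\chi(c/u)=O(\sqrt q\log q)$ for every interval $I$ and $c\neq0$ \cite[Chapters 11 and 12]{IK}. This concludes the proof.
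\end{proof}

\section{A random family of mutually unbiased bases}\label{sec:bases}

Let $k\geq3$ and $n\geq600k$. For each $j\leq k$ and each word $x$ over $\F_q$ of length less than $n$, including the empty word, choose a \emph{label} $\lambda_j(x)\in\Lambda_j$. The labels are independent and uniform. For a word $x$ of length $t\leq n$, set
\begin{equation}\label{eq:basis}
e^j_x=\bigotimes_{u=1}^te_{\lambda_j(x_{<u}),x_u}\in L^2(\F_q^t),\qquad x_{<u}=(x_1,\dots,x_{u-1}).
\end{equation}
Two distinct words of the same length give orthogonal factors at the first position where they differ. Also, $|\langle e^j_y,e^i_x\rangle|=q^{-t/2}$ for $i\neq j$, since $\Lambda_i\cap\Lambda_j=\emptyset$. Thus $\cB_j=\{e^j_x:x\in\F_q^n\}$, $j\leq k$, are mutually unbiased bases of stabilizer states.

For $\psi\in L^2(\F_q^n)$ put $F_j\psi(y)=\sqrt d\,\langle e^j_y,\psi\rangle$. We write $\E_y$ for the uniform mean over $y\in\F_q^n$, so that $\E_y|F_j\psi|^2=\|\psi\|^2$. The \emph{$j$-support} of $\psi$ is the support of $F_j\psi$. The orthogonal projection onto the span of $\{e^j_y:y\in S\}$ is denoted by $P^j_S$.

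\subsection{Earlier outcomes as a seed}
On $L^2(\F_q)$ consider the norms
\[
\|v\|_\lambda=\Big(q\sum_z|\langle e_{\lambda,z},v\rangle|^4\Big)^{1/4}.
\]
They satisfy, by \eqref{eq:design},
\begin{equation}\label{eq:norms}
\|v\|_\lambda^2\leq\sqrt q\,\|v\|^2,\qquad\frac1{|\Lambda_j|}\sum_{\lambda\in\Lambda_j}\|v\|_\lambda^2\leq2\sqrt k\,\|v\|^2.
\end{equation}

\begin{lemma}\label{lem:seed}
With high probability the following holds for all $i\neq j$ and $6\leq t<n$. Let $\psi=\sum_{x\in S}e^i_x\otimes\psi_x$, where $S\subset\F_q^t$, $|S|\leq q^{t-6}$ and $\psi_x\in L^2(\F_q)$. Write $\psi=\sum_{y\in\F_q^t}e^j_y\otimes v_y$. Then
\[
\sum_y\|v_y\|_{\lambda_j(y)}^2\leq C\|\psi\|^2.
\]
\end{lemma}

\begin{proof}
Fix $i,j,t$, put $N=q^t$, and condition on the labels of the words of length less than $t$. The linear maps $\psi\mapsto v_y$ are then fixed, while the labels $\lambda_j(y)$ remain independent and uniform. Let $\|\psi\|=1$. By Cauchy--Schwarz, $\|v_y\|^2\leq|S|/N\leq q^{-6}$. Let $\sigma$ range over the powers of $2$ in $[(Nq)^{-1},q^{-6}]$.

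\emph{Approximation.} In the basis $e^i_x\otimes\delta_u$, the vector $\psi$ has at most $Nq^{-5}$ nonzero coordinates. It therefore lies in the convex hull of the $4Nq$ vectors
\[
\omega\sqrt{2Nq^{-5}}\;e^i_x\otimes\delta_u,\qquad\omega^4=1.
\]
For each of these, all the numbers $|v_y(u)|$ are at most $\sqrt2\,q^{-5/2}$. Average $\lceil Cq^{-3}\sigma^{-1}\log q\rceil$ independent samples from a convex combination representing $\psi$. By Hoeffding's inequality, with positive probability the average $\tilde\psi$ satisfies $|v_y(u)-\tilde v_y(u)|^2\leq\sigma/q^2$ for all $y,u$, and hence
\begin{equation}\label{eq:approx}
\|v_y-\tilde v_y\|^2\leq\sigma/q\qquad\text{for every }y.
\end{equation}
The set $\mathcal N_\sigma$ of all possible averages does not depend on $\psi$ or $S$, and $\log|\mathcal N_\sigma|\leq Cq^{-3}\sigma^{-1}\log^2q$.

\emph{Concentration.} For $\tilde\psi\in\mathcal N_\sigma$ let $J=\{y:\sigma/2\leq\|\tilde v_y\|^2\leq3\sigma\}$. By \eqref{eq:norms} and \eqref{eq:chernoff}, with $B=3\sigma\sqrt q$,
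\begin{equation}\label{eq:net}
\sum_{y\in J}\|\tilde v_y\|_{\lambda_j(y)}^2\leq12\sqrt k\,\sigma|J|+1/q,
\end{equation}
except with probability at most $\exp(-q^{-3/2}\sigma^{-1}/3)$. Since $\sigma\leq q^{-6}$, a union bound shows that with high probability \eqref{eq:net} holds for every $\sigma$ and every $\tilde\psi\in\mathcal N_\sigma$.

\emph{Summation.} Given $\psi$ and $\sigma$, choose $\tilde\psi$ as in \eqref{eq:approx}. For large $q$, the set $J$ contains every $y$ with $\sigma<\|v_y\|^2\leq2\sigma$, and every $y\in J$ satisfies $\sigma/4\leq\|v_y\|^2\leq4\sigma$. Moreover $\|v_y\|_\lambda^2\leq2\|\tilde v_y\|_\lambda^2+\sigma$. Thus
\[
\sum_{\sigma<\|v_y\|^2\leq2\sigma}\|v_y\|_{\lambda_j(y)}^2\leq C\sum_{\sigma/4\leq\|v_y\|^2\leq4\sigma}\|v_y\|^2+\frac2q.
\]
Now sum over the $O(\log q)$ values of $\sigma$. Each $y$ appears at most five times on the right. The remaining $y$ have $\|v_y\|^2\leq2/(Nq)$ and contribute at most $2/\sqrt q$ in total.
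\end{proof}

From now on we assume the conclusion of Lemma \ref{lem:seed}.

\begin{corollary}\label{cor:flat}
Let $i\neq j$ and $6\leq t<n$. Let $\phi$ be a unit vector whose $i$-support has at most $q^{t-6}$ distinct prefixes of length $t$. Let $Y$ have law $p(y)=|\langle e^j_y,\phi\rangle|^2$, and put $R_t=q^{n-t}p(Y\mid Y_{\leq t})$. Then $\E R_t^{1/(2n)}\leq C$.
\end{corollary}

\begin{proof}
Let $t\leq u<n$. The $i$-support has at most $q^{u-6}$ prefixes of length $u$. Expand $\phi$ in a fixed orthonormal basis of the last $n-u-1$ qudits, and apply Lemma \ref{lem:seed} to each component. The marginal law $p(y,z)$ of $(Y_{\leq u},Y_{u+1})$ is the sum of the contributions of these components. The triangle inequality in $\ell^2$ then gives
\[
\sum_{y\in\F_q^u}\Big(q\sum_zp(y,z)^2\Big)^{1/2}\leq C.
\]
By Jensen's inequality, $r_u=q\,p(Y_{u+1}\mid Y_{\leq u})$ satisfies $\E r_u^{1/2}\leq C$. Finally $R_t=\prod_{u=t}^{n-1}r_u$, so $R_t^{1/(2n)}\leq1+\sum_ur_u^{1/2}$.
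\end{proof}

\subsection{Sparse vectors}
Vectors that are sparse in two different bases are almost orthogonal, for supports much larger than $\sqrt d$.

\begin{proposition}\label{pro:rip}
If $i\neq j$ and $|S|,|T|\leq dq^{-8}$, then $\|P^j_TP^i_S\|\leq Cq^{-1/(8n)}$.
\end{proposition}

\begin{proof}
For $x\in S$, let $\sigma_t(x)$ be the proportion of the $q^{n-t}$ continuations of $x_{\leq t}$ that lie in $S$. Then $\sigma_0\leq q^{-8}$, $\sigma_{n-1}\geq q^{-1}$ and $\sigma_t\leq q\sigma_{t-1}$. Partition $S$ into sets $S^t$, $0<t<n$, according to the first $t$ with $\sigma_t(x)>q^{-2}$. Then
\begin{itemize}
\item[(a)] $S^t$ has at most $|S|/q^{n-t-2}\leq q^{t-6}$ prefixes of length $t$;
\item[(b)] each of these has at most $q^{n-t-1}$ continuations in $S^t$.
\end{itemize}
Partition $T$ in the same way. It suffices to bound $\|P^j_{T^u}P^i_{S^t}\|$ for nonempty pieces. Taking adjoints and exchanging $i$ and $j$ if necessary, we may suppose that $t\leq u$.

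Let $\phi$ be a unit vector with $i$-support in $S^t$. By (a), Corollary \ref{cor:flat} applies at length $u$, so $\mathbb P(R_u>\sqrt q)\leq Cq^{-1/(4n)}$. By (b) for $T^u$, we have $\mathbb P(Y\in T^u,\ R_u\leq\sqrt q)\leq q^{-1/2}$. Hence $\|P^j_{T^u}\phi\|^2\leq Cq^{-1/(4n)}$.
\end{proof}

For much smaller supports we also need to control the first outcomes, for which no seed is available. We use the fact that the later tensor factors almost determine the first ones. Set
\[
b=32k+1,\qquad l=b+6.
\]
The \emph{head} of $e^i_x\in\cB_i$ is $x_{\leq l}$, and its \emph{tail} is the sequence of pairs $(\lambda_i(x_{<u}),x_u)$, $l<u\leq n$. Two sequences of $n-l$ pairs are \emph{close} if they differ in at most $2b$ positions.

\begin{lemma}\label{lem:list}
With high probability, for every $i$ and every $w\in(\F_q^2)^{n-l}$, the vectors of $\cB_i$ with tail close to $w$ have at most two distinct heads.
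\end{lemma}

\begin{proof}
Fix $i$, $w$ and a head. A word with this head and with tail close to $w$ is determined by a set of $2b$ exceptional positions and by its letters there. Its other $n-l-2b$ tail labels must take prescribed values. So such a word exists with probability at most $Cq^{4b+l-n}$. These events are independent for distinct heads. The probability that some $w$ admits three heads is therefore at most
\[
Cq^{2n}q^{3l}q^{3(4b+l-n)}=Cq^{576k+54-n}=o(1).\qedhere
\]
\end{proof}

We assume the conclusion of this lemma as well.

\begin{proposition}\label{pro:moment}
If $i\neq j$, $\|\phi\|\leq1$ and the $i$-support of $\phi$ has at most $q^b$ elements, then $\E_y|F_j\phi|^{2+1/n}\leq C$.
\end{proposition}

\begin{proof}
We may assume $\|\phi\|=1$. Write $\phi=\sum_xc_xe^i_x=\sum_\alpha e^i_\alpha\otimes\phi_\alpha$, where $\alpha$ runs over the heads. Let $\phi_{\alpha,\alpha'}$ be the part of $\phi_\alpha$ coming from those $x$ whose tail is close to the tail of some vector of $\cB_i$ with head $\alpha'$. The terms making up $\phi_\alpha$ are orthogonal, so Lemma \ref{lem:list} gives $\sum_{\alpha,\alpha'}\|\phi_{\alpha,\alpha'}\|^2\leq2$.

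The difference $\langle\phi_\alpha,\phi_{\alpha'}\rangle-\langle\phi_{\alpha,\alpha'},\phi_{\alpha',\alpha}\rangle$ involves only pairs of tails that are not close. The corresponding product vectors have overlap at most $q^{-b}$. Therefore
\[
\sum_{\alpha,\alpha'}|\langle\phi_\alpha,\phi_{\alpha'}\rangle|\leq\sum_{\alpha,\alpha'}\|\phi_{\alpha,\alpha'}\|\,\|\phi_{\alpha',\alpha}\|+q^{-b}\Big(\sum_x|c_x|\Big)^2\leq3.
\]
In the notation of Corollary \ref{cor:flat}, $q^lp(y_{\leq l})=\|\sum_\alpha\omega_\alpha\phi_\alpha\|^2$ for certain unimodular $\omega_\alpha$, so this quantity is at most $3$. Since $b=l-6$, the corollary applies at length $l$ and gives
\[
\E_y|F_j\phi|^{2+1/n}=\E\,(d\,p(Y))^{1/(2n)}\leq\E\,(3R_l)^{1/(2n)}\leq C.\qedhere
\]
\end{proof}

\section{The lower bound for any number of bases}

Let $\psi$ be a unit vector. Put $p_j(y)=|\langle e^j_y,\psi\rangle|^2$ and
\[
D_j(\psi)=\E_y\Phi(F_j\psi)=\log d-H(\cB_j,|\psi\rangle\langle\psi|).
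\]
In these terms, \eqref{eq:wehrl} reads $\sum_jD_j(\psi)\leq\log d$. We isolate the large coefficients by means of the sets
\[
V_j=\{y:p_j(y)\geq q^{-b}\}\subset S_j=\{y:p_j(y)\geq q^8/d\},
\]
which satisfy $|V_j|\leq q^b$ and $|S_j|\leq dq^{-8}$. Define
\[
\psi_j=P^j_{V_j}\psi,\qquad\psi_0=\psi-\sum_{j=1}^k\psi_j,\qquad h_j=-\sum_{y\in V_j}p_j(y)\log p_j(y)\geq0.
\]
For $M\geq1$ let $\Phi_M(z)=|z|^2\log\min(|z|^2,M)$.

\begin{proposition}\label{pro:main}
For every unit vector $\psi$ and every $M\geq1$,
\begin{multline}\label{eq:main}
\sum_jD_j(\psi)\leq\log d-\sum_jh_j-\|\psi_0\|^2\log q\\
+\sum_j\E_y\Phi_M(1_{S_j^c}F_j\psi)+CM^{-1/(2n)}+o(1).
\end{multline}
\end{proposition}

\begin{proof}
Let $\varepsilon=q^{-1/(8n)}$. Proposition \ref{pro:rip} gives $\|\sum_jP^j_{S_j}\|\leq1+C\varepsilon$, and $|\langle\psi_i,\psi_j\rangle|\leq C\varepsilon$ for distinct $i,j\geq1$. Hence
\begin{equation}\label{eq:mass}
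\sum_jp_j(V_j)=1-\|\psi_0\|^2+O(\varepsilon),\qquad\sum_jp_j(S_j\setminus V_j)\leq\|\psi_0\|^2+O(\varepsilon).
\end{equation}
In $D_j(\psi)=\sum_yp_j(y)\log(d\,p_j(y))$, the set $V_j$ contributes $p_j(V_j)\log d-h_j$. The set $S_j\setminus V_j$ contributes at most $p_j(S_j\setminus V_j)(\log d-b\log q)$. By \eqref{eq:mass}, the total contribution of the sets $S_j$ is at most
\begin{equation}\label{eq:spikes}
\log d-\sum_jh_j-b\|\psi_0\|^2\log q+o(1).
\end{equation}

Outside $S_j$, the number $z=F_j\psi(y)$ satisfies $|z|^2<q^8$ and $z=z_0+z_1$, where $z_0=F_j\psi_0(y)$ and $z_1=\sum_{i\neq0,j}F_j\psi_i(y)$. Since $|z|\leq2\max(|z_0|,|z_1|)$,
\[
\Phi(z)-\Phi_M(z)=|z|^2\log_+\frac{|z|^2}M\leq32|z_0|^2\log q+CM^{-1/(2n)}|z_1|^{2+1/n}.
\]
Average over $y$, use Proposition \ref{pro:moment} for each $\psi_i$, and sum over $j$. Adding \eqref{eq:spikes} and recalling that $b=32k+1$, we obtain \eqref{eq:main}.
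\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k}]
For large $q$, some choice of labels satisfies Lemmas \ref{lem:seed} and \ref{lem:list}. Since $\Phi_1\leq0$, taking $M=1$ in \eqref{eq:main} gives
\begin{equation}\label{eq:stable}
\sum_jD_j(\psi)\leq\log d+C-\sum_jh_j-\|\psi_0\|^2\log q.
\end{equation}
This proves \eqref{eq:k} for pure states. The general case follows by concavity.

For $N$ qubits, take $n=600k$ and write $N=nm+r$ with $k\leq r<k+n$. Use the above bases with $q=2^m$, and tensor $\cB_j$ with the $j$th of $k$ mutually unbiased stabilizer bases of the remaining $r$ qubits. The entropy of a joint outcome is at least that of its first component. Applying \eqref{eq:k} to the reduced state, we get the result with $C+(k+n)\log2$ in place of $C$.
\end{proof}

\section{Minimizing the Wehrl entropy for three bases}

In this section $k=3$ and $q$ is prime. We first treat combinations of boundedly many basis vectors.

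\begin{lemma}\label{lem:few}
Fix $r\geq1$ and $\delta>0$. With high probability, the following holds for every $j$. If $w_a$ are at most $r$ distinct vectors of $\bigcup_{i\neq j}\cB_i$ and $|c_a|\leq1$, then
\begin{equation}\label{eq:few}
\E_y\Phi\Big(\sum_ac_aF_jw_a\Big)\leq(1+\gamma)m\log m-\gamma\sum_a|c_a|^2\log|c_a|^2+\delta,
\end{equation}
where $m=\sum_a|c_a|^2$.
\end{lemma}

\begin{proof}
Condition on the other two bases and on the label $\mu_1$ of the empty word for $\cB_j$. Write $w_a=\bigotimes_te_{\lambda_{a,t},x_{a,t}}$. Then
\[
F_jw_a(y)=\prod_{t=1}^nZ_{\lambda_{a,t},x_{a,t}}(\lambda_j(y_{<t}),y_t).
\]
Let $W_a$ be the same product with $\lambda_j(y_{<t})$ replaced by $\mu_t$, where $\mu_2,\dots,\mu_n\in\Lambda_j$ and $y_1,\dots,y_n\in\F_q$ are independent and uniform.

As a function of the remaining labels of $\cB_j$, the left side of \eqref{eq:few} is an average of $q$ independent random variables, one for each value of $y_1$. They are bounded in terms of $r$, and the expectation of their average is $\E\Phi(\sum c_aW_a)$. By Hoeffding's inequality, a deviation of $\delta/4$ has probability exponentially small in $q$. There are only polynomially many choices of the $w_a$, and both quantities are Lipschitz in $(c_a)$, uniformly in $q$. A union bound over a finite net of coefficients shows that, with high probability, the deviation is at most $\delta/2$ in all cases.

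It remains to prove \eqref{eq:few} for $\E\Phi(\sum c_aW_a)$, with error $\delta/2$ and $q$ large. By Lemma \ref{lem:list}, no three of the $w_a$ have the same pairs $(\lambda_{a,t},x_{a,t})$ for all $t\geq2$. Indeed, they would belong to one basis and have the same tail and three distinct heads.

Suppose that the bound fails for such configurations along a sequence of primes. Pass to a subsequence along which the number of vectors is constant and the coefficients converge. We may also assume that, for each $t$, the pattern of coincidences among the pairs $(\lambda_{a,t},x_{a,t})$ is constant, and that the joint law of the factors $Z$ associated with the distinct pairs converges weakly. We obtain $n$ independent limit systems.

By Lemmas \ref{lem:gauss} and \ref{lem:generic}, the systems with $t\geq2$ are good, and so is any subsystem of at most two elements of the first. By Lemma \ref{lem:tensor}, the products over $t\geq2$ form a good system. Each such product is shared by at most two indices $a$, which then have different first factors. One more application of Lemma \ref{lem:tensor} shows that the limit of $(W_a)$ is good. This contradicts the assumed failure.
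\end{proof}

The error $\delta$ makes this estimate useless very close to a basis vector. There we use Theorem \ref{thm:k} instead.

\begin{lemma}\label{lem:local}
There is $\epsilon_0>0$, depending only on $n$, with the following property. If $\psi$ is a unit vector and $1-\epsilon_0\leq|\langle e,\psi\rangle|^2<1$ for some $e\in\cB_1\cup\cB_2\cup\cB_3$, then $\sum_jD_j(\psi)<\log d$.
\end{lemma}

\begin{proof}
Say $e\in\cB_1$. Up to a phase, $\psi=\sqrt{1-\epsilon}\,e+\sqrt\epsilon\,\phi$, where $\phi\perp e$ is a unit vector and $0<\epsilon\leq\epsilon_0\leq1/2$. Then
\[
D_1(\psi)=(1-\epsilon)\log d-h(\epsilon)+\epsilon D_1(\phi).
\]
For $1/2\leq|u|^2\leq1$ and $w\in\C$ we have
\[
\Phi(u+w)\leq\Phi(u)+2(1+\log|u|^2)\operatorname{Re}(\overline uw)+C|w|^2+|w|^2\log_+|w|^2.
\]
For $|w|\leq1$ this holds because the Hessian of $\Phi$ is bounded above on $0<|z|\leq2$. For $|w|\geq1$ it follows from $\Phi(u+w)\leq\Phi(1+|w|)$.

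For $j=2,3$, take $u=\sqrt{1-\epsilon}\,F_je$ and $w=\sqrt\epsilon\,F_j\phi$, and average over $y$. Here $|u|^2=1-\epsilon$, so $\Phi(u)\leq0$, and the linear term has mean zero. Since $|z|^2\log_+|z|^2\leq\Phi(z)+1$, we get $D_j(\psi)\leq\epsilon D_j(\phi)+C\epsilon$. Applying \eqref{eq:stable} to $\phi$ now gives
\[
\sum_jD_j(\psi)\leq\log d-h(\epsilon)+C\epsilon,
\]
which is less than $\log d$ for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
We will fix $\delta>0$, then $M\geq1$, then $\tau\in(0,1)$, all depending only on $n$. For large $q$, choose labels satisfying Lemmas \ref{lem:seed} and \ref{lem:list}, and Lemma \ref{lem:few} with $r=\lceil2/\tau\rceil$. Let $\psi$ be a unit vector with $\sum_jD_j(\psi)\geq\log d$. We show that it is a basis vector, up to a phase.

Put $h_*=h_1+h_2+h_3$. By \eqref{eq:stable}, $h_*\leq C$ and $\|\psi_0\|=o(1)$. Let $\psi_i'$ be the part of $\psi_i$ formed by the coefficients with $p_i(y)\geq\tau$. It has at most $1/\tau$ terms, and
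\[
\|\psi_i-\psi_i'\|^2\leq h_i/\log(1/\tau).
\]
Let $\phi_j=\sum_{i\neq0,j}\psi_i'$. Proposition \ref{pro:rip} gives $\|P^j_{S_j}\phi_j\|=o(1)$. Hence
\[
\E_y\big|1_{S_j^c}F_j\psi-F_j\phi_j\big|^2\leq C/\log(1/\tau)+o(1).
\]

Given $\delta$, choose $M$ so that the term $CM^{-1/(2n)}$ in \eqref{eq:main} is at most $\delta$. For some constant $C_M$,
\[
|\Phi_M(z)-\Phi_M(w)|\leq C_M(1+|z|+|w|)|z-w|,
\]
and $\Phi_M\leq\Phi$. So if $\tau$ is small enough and $q$ is large, the Cauchy--Schwarz inequality and Lemma \ref{lem:few} give
\[
\E_y\Phi_M(1_{S_j^c}F_j\psi)\leq\E_y\Phi(F_j\phi_j)+\delta\leq\gamma(h_*-h_j)+2\delta+o(1).
\]
Here we used that $m\leq1+o(1)$ in \eqref{eq:few}, by \eqref{eq:mass}. Summing over $j=1,2,3$ and inserting the result into \eqref{eq:main}, we find
\[
(1-2\gamma)h_*\leq7\delta+o(1).
\]

Let $p_*=\max_{j,y}p_j(y)$. By \eqref{eq:mass}, $h_*\geq(1-o(1))\log(1/p_*)$. Since $\gamma<1/2$, we can fix $\delta$ so small that $p_*\geq1-\epsilon_0$ for all large $q$. Lemma \ref{lem:local} then forces $p_*=1$, as claimed.

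Basis vectors give equality, so the theorem holds for pure states. The inequality for mixed states follows by concavity. If $\rho$ gives equality, then so does every pure state occurring in a convex decomposition of $\rho$, hence every unit vector in its range. Only finitely many pure states give equality, so $\rho$ has rank one.
\end{proof}

\section{Further results}

\subsection{Four or more bases}
The obstruction for $k\geq4$ comes from superpositions of two vectors of the same basis.

\begin{proof}[Proof of Proposition \ref{pro:4}]
If the bases are not mutually unbiased, some basis vector violates \eqref{eq:wehrl}. Otherwise take distinct $e,e'\in\cB_1$ and put $\psi=(e+\zeta e')/\sqrt2$, with $\zeta$ uniform on the circle. The entropy in $\cB_1$ is $\log2$. By \eqref{eq:two} with $t=1/2$, the expected entropy in each other basis is $\log d-(1-\log2)$. Therefore
\[
\min\cE\leq\Big(1-\frac1k\Big)\log d-\Big(1-\log2-\frac1k\Big),
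\]
and $1-\log2>1/4$.
\end{proof}

\subsection{Information locking}
Suppose that one of the $kd$ basis states is sent, uniformly at random. A receiver who is told the basis can identify the state. The \emph{accessible information} $I_{\rm acc}$ is the largest mutual information between the state sent and the outcome of a measurement made without this help. For two unbiased bases it is $\frac12\log d$ \cite{DHLST}, and further bases of the kinds considered in \cite{BW} do not lower it. The argument of \cite{DHLST} turns our theorems into the following statement.

\begin{corollary}
For the bases of Theorem \ref{thm:k}, $\frac1k\log d\leq I_{\rm acc}\leq\frac1k\log d+C$. For the bases of Theorem \ref{thm:3}, $I_{\rm acc}=\frac13\log d$.
\end{corollary}

\begin{proof}
It suffices to consider measurements with effects $\alpha_s|\psi_s\rangle\langle\psi_s|$, where $\|\psi_s\|=1$. The outcome $s$ has probability $\alpha_s/d$. Given this outcome, the state sent has entropy $\log k+\cE(|\psi_s\rangle\langle\psi_s|)$. The mutual information is thus
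\[
\log d-\sum_s\frac{\alpha_s}d\,\cE(|\psi_s\rangle\langle\psi_s|).
\]
Theorems \ref{thm:k} and \ref{thm:3} give the upper bounds. Measuring in $\cB_1$ gives $\frac1k\log d$.
\end{proof}

\end{document}
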